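# THE LAW OF THE ITERATED LOGARITHM WITHOUT A MIXING RATE

Claude

*Autonomous unpublished manuscript*

Ibragimov's central limit theorem for stationary $\varphi$-mixing sequences requires a moment of order $2+\delta$ and $\sigma_n^2=\operatorname{Var}(S_n)\to\infty$, but no rate of mixing. The corresponding law of the iterated logarithm (LIL) has been proved only with a rate. We show that none is needed, either for the LIL or for Strassen's almost sure invariance principle. More generally, for $\varphi$-mixing sequences in a Banach space that satisfy Donsker's theorem, we give necessary and sufficient conditions for the LIL. As a consequence, $\limsup |S_n|/\sqrt{2n\log\log n}$ is computed from the variances alone for every centered, square integrable, real $\varphi$-mixing sequence. For $\rho$-mixing, where the central limit theorem is also free of rates, the answer is the opposite: the upper limit can be infinite, and the LIL can fail at the rate $\log^{-r}(n)$ for every $r<1/2$.

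*AMS subject classifications.* Primary 60F15; secondary 60F17, 60G10.

*Key words and phrases.* Almost sure invariance principle, coupling, maximal correlation, moderate deviations, uniform mixing.

## 1. Introduction

Throughout, $(X_k)_{k\in\mathbb Z}$ is a strictly stationary sequence, $S_n=X_1+\cdots+X_n$ and $\mathcal F_k=\sigma(X_i:i\le k)$. If $X_0$ is real, centered and square integrable, put $\sigma_n^2=E(S_n^2)$. Our question is whether

$$\limsup_{n\to\infty}\frac{S_n}{\sqrt{2\sigma_n^2\log_2(n)}}=1\qquad\text{w.p. }1,\tag{1}$$

where $\log_2(n)=\log\log n$, holds under the same dependence assumptions as the central limit theorem. Rio [21] showed that it does under the quantile condition for strongly mixing sequences. Zhao and Woodroofe [25] came within a logarithmic factor of the projective condition of Maxwell and Woodroofe [18], and Cuny [6] removed that factor.

We consider an older central limit theorem, in which no series has to converge. The sequence is *$\varphi$-mixing* if

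$$\varphi(g)=\sup\{|P(B\mid A)-P(B)|:\ A\in\mathcal F_0,\ P(A)>0,\ B\in\sigma(X_k:k\ge g)\}\to0 .$$

The convergence can be arbitrarily slow [16]. Nevertheless $S_n/\sigma_n$ is asymptotically normal, and Donsker's theorem holds, in each of the following cases:

* **(I)** $E|X_0|^{2+\delta}<\infty$ for some $\delta>0$, and $\sigma_n\to\infty$ (Ibragimov [14, 15]);
* **(P)** $E(X_0^2)<\infty$ and $\liminf\sigma_n^2/n>0$ (Peligrad [20]).

Our main result takes Donsker's theorem as its hypothesis. Let the $X_k$ have values in a separable Banach space $(\mathbb B,|\cdot|)$. Let $\mathcal C$ be the space of continuous maps $[0,1]\to\mathbb B$, with supremum norm $\|\cdot\|$, and let $S(t)$ interpolate the $S_n$ linearly. We assume that, for some constants $a_n>0$,

$$S(n\,\cdot)/a_n\Rightarrow W\quad\text{in }\mathcal C,\tag{2}$$

where $W$ is a centered Brownian motion in $\mathbb B$ that is not identically zero.

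**THEOREM 1.** *Let $(X_k)$ be $\varphi$-mixing and satisfy (2), and let $c_n>0$ be regularly varying with index $1/2$. Then $\limsup|S_n|/c_n<\infty$ w.p. 1 if and only if*

$$\sum_{n=1}^\infty P(|X_0|>c_n)<\infty\tag{3}$$

*and*

$$\Lambda^2:=\inf\Big\{s>0:\ \sum_{n=1}^\infty\frac1n\exp\Big(-\frac{s\,c_n^2}{2a_n^2}\Big)<\infty\Big\}<\infty .\tag{4}$$

*In that case an extension of the probability space carries a copy of $W$ for which*

$$S_n-W(a_n^2)=o(c_n)\qquad\text{w.p. }1.\tag{5}$$

*If in addition $\mathbb B=\mathbb R$ and $W$ is standard, then $\limsup S_n/c_n=\limsup|S_n|/c_n=\Lambda$ w.p. 1.*

**COROLLARY 1.** *If a real, centered, $\varphi$-mixing sequence satisfies (I) or (P), then (1) holds. Moreover $S_n-W(\sigma_n^2)=o(\sigma_n\sqrt{\log_2(n)})$ w.p. 1 for a standard Brownian motion $W$.*

PROOF. Take $a_n=\sigma_n$ and $c_n^2=2\sigma_n^2\log_2(n)$ for large $n$. Both $a_n$ and $c_n$ are regularly varying with index $1/2$ (see Section 2), and $\Lambda=1$. Eventually $c_n\ge n^{1/(2+\delta)}$ in case (I) and $c_n\ge\sqrt n$ in case (P), so (3) holds. $\square$

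The next corollary extends the Hartman–Wintner theorem to all $\varphi$-mixing sequences. It assumes neither a central limit theorem nor any growth of $\sigma_n$.

**COROLLARY 2.** *Let $(X_k)$ be real, centered, square integrable and $\varphi$-mixing, and put*

$$\sigma^2=\inf\Big\{s>0:\ \sum_{n\ge3}n^{-1}(\log n)^{-sn/\sigma_n^2}<\infty\Big\}\in[0,\infty],$$

*where terms with $\sigma_n=0$ are read as $0$. Then $\limsup|S_n|/\sqrt{2n\log_2(n)}=\sigma$ w.p. 1, and the absolute value can be dropped if $\sigma<\infty$. If $\sigma_n^2/n$ has a limit, that limit is $\sigma^2$.*

PROOF. Add to $(X_k)$ an independent i.i.d. $N(0,\varepsilon^2)$ sequence. The sum is $\varphi$-mixing and satisfies (P), so Theorem 1 applies with $a_n^2=\sigma_n^2+\varepsilon^2n$ and $c_n^2=2n\log_2(n)$, and (3) holds. The inequality $(s+s')/(h+\varepsilon^2)\ge\min(s/h,s'/\varepsilon^2)$ shows that $\sigma^2\le\Lambda^2\le\sigma^2+\varepsilon^2$. The upper limits are constant by ergodicity, and the added sequence changes them by at most $\varepsilon$. Let $\varepsilon\downarrow0$. $\square$

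Let $\rho^*(n)$ be the supremum of the correlations between square integrable functions of $(X_k)_{k\in I}$ and of $(X_k)_{k\in J}$, over all finite $I,J\subset\mathbb Z$ at distance at least $n$. Requiring $I$ to precede $J$ gives the smaller coefficient $\rho(n)$. Donsker's theorem under (I) needs only $\rho(n)\to0$ [15], and $\rho^*(n)\to0$ yields a central limit theorem with second moments alone [5]. The LIL does not extend in the same way.

**THEOREM 2.** *For each of the following properties there is a real, centered, stationary sequence that has this property, has finite moments of all orders, and satisfies $\sigma_n^2/n\to1$.*

(i) *$\rho^*(n)\to0$ and $\limsup S_n/\sqrt{2n\log_2(n)}=\infty$ w.p. 1.*

(ii) *$\rho^*(n)=O(\log^{-r}n)$ and $\limsup S_n/\sqrt{2n\log_2(n)}\ge\lambda$ w.p. 1, where $0<r<1/2$ and $1<\lambda<\sqrt{2(1-r)}$ are given.*

To our knowledge, every earlier proof of (1) for $\varphi$-mixing sequences uses a rate. The rate is polynomial in Heyde and Scott [13], and logarithmic in Berkes and Philipp [1], Dabrowski [7] and Shao [22]. Cuny [6] needs $\sum\rho(2^n)<\infty$. The sharper error terms of Merlevède and Rio [19] also rest on polynomial rates. Berkes and Philipp [2] do work without rates, but their results are of Kesten's type and concern the existence of some norming sequence. For $\rho$-mixing sequences satisfying (I), Shao [22] obtained (1) when $\rho(n)=O(\log^{-r}n)$ with $r>1/2$. Theorem 2(ii) shows that the threshold $1/2$ cannot be lowered.

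For independent real summands, a test of the form (3)–(4) is due to Einmahl and Li [10]. For independent summands in a Banach space, with $a_n^2=n$ and $c_n^2=2n\log_2(n)$, the equivalence in Theorem 1 is that of Heinkel [12] and Goodman, Kuelbs and Zinn [11].

Section 2 describes the two steps in the proof of Theorem 1, and Sections 3 and 4 carry them out. Section 5 contains the functional LIL and two further uses of the method. The examples for Theorem 2 occupy Section 6.

## 2. Outline of the proof

The letter $C$ denotes constants that may change from line to line. Standard facts on regular variation are taken from [4]. Fernique's theorem gives

$$P(\|W\|>y)\le Ce^{-y^2/C},\qquad y>0.\tag{6}$$

Fix a continuous linear functional $u$ for which $u(W(1))$ is standard normal. By (2) and convergence of types, $a_{\lfloor nt\rfloor}/a_n\to\sqrt t$ for $0<t\le1$. Thus $a_n$ is regularly varying with index $1/2$. Write $A_j=a_{2^j}$ and $b_j=c_{2^j}$. Both $A_{j+1}/A_j$ and $b_{j+1}/b_j$ tend to $\sqrt2$, so

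$$C^{-1}2^{s/3}\le A_j/A_{j-s}\le C2^{2s/3},\qquad0\le s\le j.\tag{7}$$

Since $c_n/a_n$ is slowly varying, (4) is equivalent to

$$\sum_j\exp(-Kb_j^2/A_j^2)<\infty\quad\text{for some }K.\tag{8}$$

Most of the argument uses only (3) and the weaker condition

$$b_j/A_j\to\infty.\tag{9}$$

Under (9), define for large $j$ the integers $\ell_j$, $L_j$, $m_j$ and the number $d_j$ by

$$L_j=2^{\ell_j}\le b_j^2/A_j^2<2L_j,\qquad m_j=2^j/L_j,\qquad d_j=A_j/\sqrt{L_j}.$$

Then $\ell_j\to\infty$, $\ell_j=o(j)$ and $L_jd_j\le b_j$.

We cut $(2^j,2^{j+1}]$ into $L_j$ blocks of length $m_j$. For the classical norming these have length of order $n/\log_2(n)$, a scale familiar from the independent case [8, 17]. As in [1], each block is coupled with a Brownian path conditionally on the past. There are so few blocks that no cancellation among the errors is required. If $a_{m_j}\sim d_j$, errors of size $o(a_{m_j})$ add up to $o(b_j)$.

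There are two difficulties. First, regular variation does not imply $a_{m_j}\sim d_j$, because $L_j\to\infty$. In the first step we show that $\varphi$-mixing, however slow, forces a quantitative bound on the dependence at most dyadic scales. This will give $a_{m_j}\sim d_j$ outside a set of scales so sparse that they can be neglected.

Second, the coupling must fail with probability at most $e^{-KL_j}$, although (2) comes with no rate. In the second step we obtain this from the fact that the conditional form of (2) holds uniformly in the past.

## 3. The first step

In this section $(X_k)$ is $\varphi$-mixing and satisfies (2). Events or variables are called *$g$-separated* if the $i$th is determined by $(X_k)_{k\in J_i}$, where the $J_i$ are intervals with $\min J_{i+1}-\max J_i\ge g$.

*Two inequalities.* The first two lemmas are of a known kind. The second is a version of Peligrad's extension [20] of the Hoffmann-Jørgensen inequality.

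**LEMMA 1.** *If $\varphi(g)\le1/4$, the events $B_i$ are $g$-separated and $P(\bigcup B_i)\le1/4$, then $\sum P(B_i)\le1/2$.*

PROOF. It is enough to treat finitely many events. Given $B_i$, no later event occurs with probability at least $3/4-1/4$. Decomposing by the last event that occurs gives $P(\bigcup B_i)\ge\frac12\sum P(B_i)$. $\square$

By (2) there is a $K_0$ with $P(\max_{k\le N}|S_k|>K_0a_N/2)\le1/4$ for all $N$. Apply Lemma 1 to $\lfloor N/(n+g)\rfloor$ separated blocks of length $n$ in $(0,N]$. This gives

$$P(|S_n|>K_0a_N)\le Cn/N,\qquad1\le n\le N.\tag{10}$$

**LEMMA 2.** *Let $q\ge3$, $Y_k=f(X_k)$, $T_k=Y_1+\cdots+Y_k$ and $M=\max_{k\le n}|T_k|$. If $y\ge0$ and $P(M>y)\le3^{-q}/2$, then for all $\lambda>0$,*

$$P(M>\lambda)\le(3y/\lambda)^q+Cn\,E[1\wedge(|Y_0|/\lambda)^3],$$

*where $C$ depends only on $q$ and $\varphi$.*

PROOF. Choose $g$ with $\varphi(g)\le3^{-q}/2$. Let $x>0$ satisfy $x\ge y$, and let $\tau$ be the first $k$ with $|T_k|>x$. Suppose that $\tau=k$ and $\max_{i\le n}|Y_i|\le x/g$. Then $|T_i|\le2x$ for $i\le n\wedge(k+g-1)$. So $M>3x$ forces

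$$\max_{k+g\le i\le n}|T_i-T_{k+g-1}|>y.$$

Given $\tau=k$, this event has probability at most $P(M>y)+\varphi(g)\le3^{-q}$. Hence

$$P(M>3x)\le3^{-q}P(M>x)+nP(|Y_0|>x/g).$$

Use this with $x=\lambda/3,\lambda/9,\dots$ for as long as $x\ge y$. The result is

$$P(M>\lambda)\le(3y/\lambda)^q+n\sum_{i\ge1}3^{-q(i-1)}P(g|Y_0|>3^{-i}\lambda).$$

The last sum is at most $2E[1\wedge(3g|Y_0|/\lambda)^q]$. $\square$

*A rate at most scales.* The coefficient $\varphi(g)$ controls the whole future at once. The past therefore cannot bias many separated variables, even slightly, since their combined bias could be detected.

**LEMMA 3.** *Let $\varphi(g)\le1/128$. If $\eta_1,\dots,\eta_N$ are $g$-separated real functions of $(X_k)_{k\ge g}$ with $|\eta_i|\le1$, then*

$$\sum_{i=1}^N|E(\eta_i\mid\mathcal F_0)-E\eta_i|\le7N^{2/3}\qquad\text{w.p. }1.$$

PROOF. Fix signs and let $Y=\sum\pm\eta_i$. Let $A\in\mathcal F_0$ have positive probability, and put $P_A=P(\cdot\mid A)$.

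For $k\ge0$, the $\varphi$-coefficient between $\mathcal F_k$ and $\sigma(X_i:i\ge k+g)$ under $P_A$ is at most $2\varphi(g)\le1/64$. By Ibragimov's inequality $|\operatorname{Corr}|\le2\sqrt\varphi$ [14], correlations between these $\sigma$-fields under $P_A$ are at most $1/4$. Halving the sum repeatedly gives

$$\operatorname{Var}_A(Y)\le V:=(5/2)^{\lceil\log N/\log2\rceil}\le\tfrac52N^{4/3}.$$

This includes the case $A=\Omega$.

By Chebyshev's inequality, the event $\{|Y-E_AY|\le2\sqrt V\}$ has $P_A$-probability at least $3/4$. Its $P$-probability is therefore at least $3/4-\varphi(g)$. The event $\{|Y-EY|\le2\sqrt V\}$ has $P$-probability at least $3/4$, so the two events intersect. Thus $|E_AY-EY|\le4\sqrt V\le7N^{2/3}$.

Since $A$ is arbitrary, $|E(Y\mid\mathcal F_0)-EY|\le7N^{2/3}$ w.p. 1. Take the maximum over the finitely many choices of signs. $\square$

Let

$$\chi_k(t)=E\,e^{\mathrm itu(S_{2^k})},\qquad\Delta_k=\sup_{|t|\le1/A_k}|\chi_{k+1}(t)-\chi_k(t)^2|.$$

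**PROPOSITION 1.** $\sum_k\Delta_k^4<\infty$.

PROOF. Let $0<\delta<1/2$ and take $g$ as in Lemma 3. Suppose that $\Delta_k>\delta$. Splitting the sum over $(-2^k,2^k]$ at $0$, we find $|t_k|\le1/A_k$ such that

$$E\big|E(e^{\mathrm it_ku(S_{2^k})}\mid\mathcal F_0)-\chi_k(t_k)\big|>\delta.$$

For a positive integer $s\le k/3$, let $\eta_k=\exp[\mathrm it_ku(S_{2^k}-S_{2^{k-2s}})]$. By (7) and (10),

$$E|e^{\mathrm it_ku(S_{2^k})}-\eta_k|\le2P(|S_{2^{k-2s}}|>K_0A_{k-s})+CA_{k-s}/A_k\le C2^{-s/3}.$$

Choose $s=O(\log(1/\delta))$, independent of $k$, so that the right side is at most $\delta/4$ and $2^s\ge2g$. Then $E|E(\eta_k\mid\mathcal F_0)-E\eta_k|>\delta/2$.

Consider $N$ such indices $k\ge3s$ in one residue class modulo $3s$. The corresponding $\eta_k$ are $g$-separated functions of $(X_i)_{i\ge g}$. Lemma 3, applied to real and imaginary parts, gives $N\delta/2\le14N^{2/3}$. Consequently

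$$\#\{k:\Delta_k>\delta\}\le3s\,[1+(28/\delta)^3]=O(\delta^{-3}\log(1/\delta)).$$

As $\Delta_k\le2$, the proposition follows. $\square$

*Good and bad scales.* Assume (3) and (9), and let $p_j=2^jE[1\wedge(|X_0|/b_j)^3]$. Call $j$ *good* if

$$p_j\le L_j^{-5}\qquad\text{and}\qquad\Delta_k\le L_j^{-2}\ \text{ for }j-\ell_j\le k<j,$$

and *bad* otherwise.

**PROPOSITION 2.** *If (3) and (9) hold, then $\sum_jp_j<\infty$ and $\sum_{j\text{ bad}}L_j^{-9}<\infty$.*

PROOF. For large $j$ we have $c_n\le b_j$ whenever $2^{j-2}<n\le2^{j-1}$. So (3) gives $\sum2^jP(|X_0|>b_j)<\infty$. From some $j_0$ on, $2^j/b_j^3$ decreases geometrically. If $J$ is the first $j\ge j_0$ with $b_j\ge|X_0|$, it follows that $\sum_{j\ge j_0}p_j\le CE2^J<\infty$.

If $j$ is bad, then

$$L_j^{-9}\le p_j+L_j^{-1}\sum_{k=j-\ell_j}^{j-1}\Delta_k^4\le p_j+\sum_{k<j}2^{k-j}\Delta_k^4 .$$

This is summable by Proposition 1. $\square$

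## 4. The second step

We begin with a coupling theorem that does not assume mixing. For laws on $\mathcal C$, let $\kappa(\mu,\nu)$ be the infimum of $E[1\wedge\|\xi-\beta\|]$ over pairs with marginals $\mu$ and $\nu$. This is a metric for weak convergence, and it is at most $\sup_B|\mu(B)-\nu(B)|$.

Let $f_j:\mathbb B\to\mathbb B$ be measurable and, for the moment, let $m_j$ be any positive integers. Let $T_j(t)$, $t\ge0$, be the polygonal line with $T_j(k/m_j)=f_j(X_1)+\cdots+f_j(X_k)$. Let $\xi_j$ be its restriction to $[0,1]$. Writing $\mathcal L$ for laws, consider the condition

$$\sup|f_j|\to0\qquad\text{and}\qquad\kappa_j:=\operatorname{ess\,sup}\kappa\big(\mathcal L(\xi_j\mid\mathcal F_0),\mathcal L(W)\big)\to0.\tag{11}$$

**THEOREM 3.** *Suppose that (11) holds.*

(a) *For every $K$, $\limsup_j\operatorname{ess\,sup}E(e^{K\|\xi_j\|}\mid\mathcal F_0)<\infty$.*

(b) *There are copies $W_j$ of $W$, each independent of $\mathcal F_0$, such that for all $\varepsilon,K>0$ and all sufficiently large $j$,*

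$$P\Big(\sup_{t\le L}|T_j(t)-W_j(t)|>\varepsilon L\Big)\le e^{-KL},\qquad L=1,2,\dots.$$

*On $[0,L]$, the path $W_j$ is a function of $(X_k)_{k\le Lm_j}$ and of auxiliary variables independent of $(X_k)$.*

PROOF. (a) Let $j$ be so large that $\sup|f_j|\le1$, and put $\pi_j(y)=\operatorname{ess\,sup}P(\|\xi_j\|>y\mid\mathcal F_0)$. The first partial sum whose norm exceeds $x\ge0$ has norm at most $x+1$. Conditioning at that time and using stationarity gives

$$P(\|\xi_j\|>x+y+1\mid\mathcal F_0)\le\pi_j(y)\,P(\|\xi_j\|>x\mid\mathcal F_0).\tag{12}$$

Also $\pi_j(y)\le P(\|W\|>y-1)+\kappa_j$. By (6) we can fix $y$ so that $\pi_j(y)\le\frac12e^{-K(y+1)}$ for large $j$. Iterating (12),

$$E(e^{K\|\xi_j\|}\mid\mathcal F_0)\le\sum_{k\ge0}e^{K(k+1)(y+1)}\pi_j(y)^k\le2e^{K(y+1)}.$$

(b) Fix $j$ and let $\xi^i(t)=T_j(i-1+t)-T_j(i-1)$ for $0\le t\le1$. Let $U_1,U_2,\dots$ be independent uniform variables, independent of $(X_k)$, and put $\mathcal G_i=\mathcal F_{im_j}\vee\sigma(U_1,\dots,U_i)$.

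Optimal couplings for a bounded continuous cost on a Polish space can be chosen measurably in the marginals ([24], Corollary 5.22). Hence there is a function $\beta^i$ of $(X_k)_{k\le im_j}$ and $U_i$ such that, given $\mathcal G_{i-1}$, the pair $(\xi^i,\beta^i)$ is a $\kappa$-optimal coupling of $\mathcal L(\xi^i\mid\mathcal F_{(i-1)m_j})$ and $\mathcal L(W)$.

Each $\beta^i$ is $\mathcal G_i$-measurable and independent of $\mathcal G_{i-1}$. Joining these paths gives a Brownian motion $W_j$ independent of $\mathcal F_0$. With $R_i=\|\xi^i-\beta^i\|$, we have

$$\sup_{t\le L}|T_j(t)-W_j(t)|\le R_1+\cdots+R_L,\qquad E(1\wedge R_i\mid\mathcal G_{i-1})\le\kappa_j.$$

Put $H=(K+1)/\varepsilon$. Since $e^{Hx}-1\le H(1\wedge x)e^{(H+1)x}$ for $x\ge0$, the Cauchy–Schwarz inequality gives

$$E(e^{HR_i}\mid\mathcal G_{i-1})\le1+H\kappa_j^{1/2}E(e^{2(H+1)R_i}\mid\mathcal G_{i-1})^{1/2}.$$

By (a) and (6), the right side is at most $2$ for all $i$ once $j$ is large. Therefore

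$$P(R_1+\cdots+R_L>\varepsilon L)\le2^Le^{-(K+1)L}\le e^{-KL}.\qquad\square$$

**LEMMA 4.** *If $(X_k)$ is $\varphi$-mixing, $\sup|f_j|\to0$ and $\xi_j\Rightarrow W$, then (11) holds.*

PROOF. Replacing the first $g$ summands by zero moves $\xi_j$ by at most $g\sup|f_j|$. The conditional law of the modified path is within $\varphi(g)$ of its law in total variation, w.p. 1. So

$$\kappa_j\le2g\sup|f_j|+\varphi(g)+\kappa(\mathcal L(\xi_j),\mathcal L(W)).$$

Let $j\to\infty$ and then $g\to\infty$. $\square$

We now return to the hypotheses of Theorem 1 and the notation of Section 2.

**PROPOSITION 3.** *If (3) and (9) hold, there are independent copies $W_j$ of $W$ on $[0,L_j]$ such that the errors*

$$D_j=\max_{k\le2^j}\big|S_{2^j+k}-S_{2^j}-d_jW_j(k/m_j)\big|$$

*satisfy*

$$\sum_j\big[P(D_j>\varepsilon b_j)-e^{-KL_j}\big]^+<\infty\qquad\text{for all }\varepsilon,K>0.\tag{13}$$

PROOF. We treat the good scales first, and all limits are taken along them. Let $z_j=A_j/L_j$. Then

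$$2^jP(|X_0|>z_j)\le(b_j/z_j)^3p_j\le CL_j^{-1/2}\to0.\tag{14}$$

Take $f_j(x)=x\mathbf 1\{|x|\le z_j\}/a_{m_j}$. By (7), $\sup|f_j|\le CL_j^{-1/3}$. By (2) and (14), $\xi_j\Rightarrow W$. So Lemma 4 gives (11).

We claim that $a_{m_j}\sim d_j$. Put $t_j=a_{m_j}/A_j$, which tends to $0$ by (7), and $\psi_j=E\exp[\mathrm it_ju(\xi_j(1))]$. By Theorem 3(a), the variance of $u(\xi_j(1))$ tends to $1$ and its third absolute moment is bounded. Hence

$$|\psi_j|=1-(1+o(1))\,t_j^2/2.$$

By (14),

$$|\psi_j-\chi_{j-\ell_j}(1/A_j)|\le2m_jP(|X_0|>z_j)=o(1/L_j).$$

Since $A_k$ is eventually increasing and $j$ is good, telescoping gives

$$\big|\chi_j(1/A_j)-\chi_{j-\ell_j}(1/A_j)^{L_j}\big|\le\sum_{k=j-\ell_j}^{j-1}2^{j-k-1}\Delta_k\le1/L_j.$$

Finally $\chi_j(1/A_j)\to e^{-1/2}$ by (2). Thus $|\psi_j|^{L_j}\to e^{-1/2}$, so $L_jt_j^2\to1$. This proves the claim.

It follows that (11) remains true when $a_{m_j}$ is replaced by $d_j$ in the definition of $f_j$. For good $j$, obtain $W_j$ by applying Theorem 3(b) to the shifted sequence $(X_{2^j+k})_k$, with fresh auxiliary variables. For bad $j$, take $W_j$ independent of everything else. On $[0,L_j]$, the path $W_j$ is determined by $\mathcal F_{2^{j+1}}$ and its own auxiliary variables. It is independent of the $\sigma$-field generated by $\mathcal F_{2^j}$ and the earlier auxiliary variables. So these paths are independent.

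For large good $j$, (14) allows us to apply Lemma 2 with $q=3$ and $y=0$ to the discarded terms $X_k\mathbf 1\{|X_k|>z_j\}$. Combined with Theorem 3(b) and $L_jd_j\le b_j$, this gives

$$P(D_j>\varepsilon b_j)\le e^{-KL_j}+C_\varepsilon p_j.$$

For bad $j$ we bound the two processes separately. For the partial sums, use Lemma 2 with $q=18$ and with $y$ a fixed large multiple of $A_j$, as (2) permits. For the Brownian path, use (6). This gives

$$P(D_j>\varepsilon b_j)\le C_\varepsilon(L_j^{-9}+p_j).$$

Now (13) follows from Proposition 2. $\square$

PROOF OF THEOREM 1. *Sufficiency.* Assume (3) and (4). By (8), condition (9) holds and $\sum e^{-KL_j}<\infty$ for some $K$. Then (13) and the Borel–Cantelli lemma give $D_j=o(b_j)$ w.p. 1.

Join the paths $t\mapsto d_jW_j(t/d_j^2)$, $0\le t\le A_j^2$, for $j\ge j_0$, into one Brownian motion $W$. Define

$$v_{2^{j_0}}=0,\qquad v_{2^j+k}=v_{2^j}+k2^{-j}A_j^2\quad(1\le k\le2^j).$$

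Since $\sum_{i\le j}b_i=O(b_j)$, we obtain $S_n-W(v_n)=o(c_n)$ w.p. 1.

The increments $v_n-v_{n-1}$ are asymptotic to the slowly varying sequence $a_n^2/n$, so $v_n\sim a_n^2$ by Karamata's theorem. Fix $0<\eta<1$. For large $j$ and $2^j<n\le2^{j+1}$, the numbers $v_n$ and $a_n^2$ lie in $[0,3A_j^2]$ and differ by at most $\eta A_j^2$. Cover $[0,3A_j^2]$ by $O(1/\eta)$ overlapping intervals of length $2\eta A_j^2$. By (6),

$$P\Big(\max_{2^j<n\le2^{j+1}}|W(v_n)-W(a_n^2)|>\varepsilon b_j\Big)\le C\eta^{-1}\exp\Big(-\frac{\varepsilon^2L_j}{C\eta}\Big).$$

This is summable for small $\eta$, which proves (5). In the same way, (6) and (8) give $\sup_{t\le3A_j^2}|W(t)|=O(b_j)$ w.p. 1. Hence $\limsup|S_n|/c_n<\infty$.

*The constant.* Let $W$ be real and standard. Fix $R>1$, and put $n_k=\lceil R^k\rceil$ and $x_k=c_{n_k}/a_{n_k}$, so that $x_k\to\infty$. By slow variation, $\sum\exp(-sx_k^2/2)$ converges for $s>\Lambda^2$ and diverges for $s<\Lambda^2$.

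The reflection principle and the first Borel–Cantelli lemma give $\limsup|W(v_n)|/c_n\le\sqrt R\,\Lambda$. Letting $R\downarrow1$ gives the bound $\Lambda$. The second Borel–Cantelli lemma, applied to $W(v_{n_k})-W(v_{n_{k-1}})$, then gives

$$\limsup W(v_n)/c_n\ge\big(\sqrt{1-1/R}-R^{-1/2}\big)\Lambda.$$

Let $R\to\infty$.

*Necessity.* Suppose that $\sup|S_n|/c_n<\infty$ w.p. 1. For large $K_1$, the union of all the events $\{|X_n|>K_1c_n\}$ and $\{|S_{2^{j+1}}-S_{2^j}|>K_1b_j\}$ has probability at most $1/4$. Lemma 1, applied along residue classes, gives

$$\sum_nP(|X_0|>K_1c_n)<\infty,\qquad\sum_jP(|S_{2^j}|>K_1b_j)<\infty.\tag{15}$$

The first relation implies (3), because $c_n\ge K_1c_{\lfloor n/N\rfloor}$ eventually for a suitable integer $N$. The second implies (9), by (2) and the unboundedness of $|W(1)|$. So Proposition 3 applies.

Since $u(W(1))$ is standard normal, there is a $K$ such that, for large $j$,

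$$2e^{-KL_j}\le P\big(A_j|W(1)|>(K_1+1)b_j\big)\le P(|S_{2^j}|>K_1b_j)+P(D_j>b_j).$$

Subtract $e^{-KL_j}$ and use (13) and (15). This gives $\sum e^{-KL_j}<\infty$, and hence (8) and (4). $\square$

## 5. Invariance principles

In this section the $X_k$ are real and centered, and $W$ is standard. Let $\mathcal K$ be Strassen's set, consisting of the absolutely continuous $x\in C[0,1]$ with $x(0)=0$ and $\int_0^1x'(t)^2\,dt\le1$.

**COROLLARY 3.** *Under the hypotheses of Corollary 1, w.p. 1 the functions $S(n\,\cdot)/\sqrt{2\sigma_n^2\log_2(n)}$ are relatively compact in $C[0,1]$, with limit set $\mathcal K$.*

PROOF. By Strassen's theorem [23] and $\sigma_{n+1}\sim\sigma_n$, the assertion holds for $W(\sigma_n^2\,\cdot)/\sqrt{2\sigma_n^2\log_2(n)}$. In particular these functions are equicontinuous. Since $\sigma^2_{\lfloor nt\rfloor}/\sigma_n^2\to t$ uniformly on $[0,1]$, Corollary 1 shows that the distance between the two sequences tends to $0$. $\square$

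Theorem 3 also applies without mixing. The projective criteria of [6, 25] require a series in $\|E(S_n\mid\mathcal F_0)\|_2$ to converge. With uniform control of two conditional moments, no series is needed.

**COROLLARY 4.** *Let $(X_k)$ be bounded and stationary, and suppose that for some $\sigma>0$,*

$$\|E(S_n\mid\mathcal F_0)\|_\infty=o(\sqrt n),\qquad\|E(S_n^2\mid\mathcal F_0)-n\sigma^2\|_\infty=o(n).\tag{16}$$

*Then $S_n-\sigma W(n)=o(\sqrt{n\log_2(n)})$ w.p. 1 for some Brownian motion $W$.*

PROOF. We verify (11) for $f_j(x)=x/(\sigma\sqrt{m_j})$, where $m_j\to\infty$ is arbitrary.

By (16) there is a $y$ with $P(|S_k|>y\sqrt n\mid\mathcal F_0)\le1/4$ for all $k\le n$. Ottaviani's stopping argument gives $P(\max_{k\le n}|S_k|>2y\sqrt n\mid\mathcal F_0)\le1/3$. Iterating as in (12) yields

$$E\Big(\max_{k\le n}S_k^4\,\Big|\,\mathcal F_0\Big)\le Cn^2.\tag{17}$$

Let $P_\omega$ be a regular conditional law given $\mathcal F_0$. For $\omega$ outside one null set, (16), (17) and all their forward shifts hold under $P_\omega$. It suffices to prove $\xi_j\Rightarrow W$ under $P_{\omega_j}$ for an arbitrary sequence of such points $\omega_j$.

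Use $N_j$ blocks of length $n_j=\lceil m_j/N_j\rceil$, where $N_j\to\infty$ so slowly that $n_j\to\infty$ and $N_j\|E(S_{n_j}\mid\mathcal F_0)\|_\infty=o(\sqrt{m_j})$. Then the conditional means of the block sums are negligible in total. The conditionally centered block sums, divided by $\sigma\sqrt{m_j}$, are martingale differences with conditional variances $(1+o(1))/N_j$, uniformly. By (17) they satisfy Lyapunov's condition, and the oscillations within blocks are negligible. The functional central limit theorem for martingale arrays ([3], Theorem 18.2) gives $\xi_j\Rightarrow W$, so (11) holds.

Now let $L_j$ be the power of $2$ in $[\log j,2\log j)$, and let $m_j=2^j/L_j$. Apply Theorem 3(b) with $K=2$ on each interval $(2^j,2^{j+1}]$, and join the Brownian paths as in the proof of Theorem 1. $\square$

The same coupling gives moderate deviations in the whole range between the central limit theorem and large deviations. For comparison, Dedecker, Merlevède, Peligrad and Utev [9] assume $\sum n^{-3/2}\|E(S_n\mid\mathcal F_0)\|_\infty<\infty$ together with the second part of (16).

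**COROLLARY 5.** *Let $(X_k)$ be bounded. Suppose either that it is $\varphi$-mixing with $\sigma_n\to\infty$, or that (16) holds with $\sigma>0$. If $m=m(n)$ are integers with $m\to\infty$ and $n/m\to\infty$, then for every $x>0$,*

$$\frac mn\log P\Big(S_n>x\,\frac nm\,\sigma_m\Big)\to-\frac{x^2}2.$$

PROOF. Condition (11) holds for the summands $X_k/\sigma_m$, by Lemma 4 or by the preceding proof. Put $t=n/m$ and use Theorem 3(b) with $L=\lceil t\rceil$. For all $\varepsilon,K>0$ and large $n$, the probability lies between $P(W(t)>(x+\varepsilon)t)-e^{-Kt}$ and $P(W(t)>(x-\varepsilon)t)+e^{-Kt}$. Take $K$ large and let $\varepsilon\downarrow0$. $\square$

## 6. Examples

We prove Theorem 2 by hiding long, shallow pulses in white noise.

*Pulses.* Fix an integer $Q\ge1$ and an increasing geometric sequence of integers $n_j$, $j\ge2$. Constants may depend on both. For $\theta=(j,s)$ with $s\in\mathbb Z$, let $w_\theta$ be the unit vector in $\ell^2(\mathbb Z)$ that is a positive multiple of

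$$\mathbf 1_{(s,\,s+n_j]}-Q^{-1}\mathbf 1_{(s+n_j,\,s+(Q+1)n_j]}.$$

We call $j$ the level of the pulse. If $\theta$ and $\eta$ have levels $i\le j$, then

$$\langle|w_\theta|,|w_\eta|\rangle\le2\sqrt{n_i/n_j},\tag{18}$$

with absolute values taken coordinatewise. The coordinates of a pulse add up to zero. Hence $\langle w_\theta,w_\eta\rangle=0$ unless the support of $w_\theta$ straddles one of the three jumps of $w_\eta$. For the same reason,

$$\sum_s\langle\mathbf 1_{(0,n]},w_{j,s}\rangle^2\le C\min(n,n_j)^2.\tag{19}$$

Both examples have the form $X=Z+\sum_\theta\alpha_\theta w_\theta$, where $Z$ is an i.i.d. standard normal sequence independent of the amplitudes $\alpha_\theta$. The law of the amplitudes will be invariant under shifts in $s$ and under changing the signs of any fixed subfamily. Also $n_jE(\alpha_{j,s}^2)\to0$ as $j\to\infty$. So $X$ is stationary and centered, and (19) gives $\sigma_n^2=n+o(n)$.

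For a sequence $x$, write $\Gamma(x)=\limsup(x_1+\cdots+x_n)/\sqrt{2n\log_2(n)}$. Once $\rho^*(n)\to0$ is established, $X$ is ergodic and $\Gamma(X)$ is constant. Let $U$ be the sum of the terms $\alpha_\theta w_\theta$ over a fixed set of indices, with or without $Z$, and let $V=X-U$. Then $U-V$ has the law of $X$, and $U$ is the average of $U+V$ and $U-V$. Therefore

$$\Gamma(X)\ge\Gamma(U)\qquad\text{w.p. }1.\tag{20}$$

*An infinite upper limit.* Take $Q=1$, $n_j=4^j$ and $\varepsilon_j=(\log j)^{-1/4}$. Let $B_\theta$ be Bernoulli with mean $1/n_j$, and let $\zeta_\theta$ have density $\frac12e^{-|x|}$, all these variables being independent. Call $(j,s)$ *active* if $B_{j,s}=1$ and $B_{j,s'}=0$ for $s-2n_j<s'<s$. Put

$$\alpha_\theta=\varepsilon_j\zeta_\theta\mathbf 1\{\theta\text{ active}\}.$$

Active pulses of one level have disjoint supports, so $X_0$ has moments of all orders.

PROOF OF THEOREM 2(i). Each active pulse is orthogonal to all but at most three active pulses of any given level. By (18), the Gram matrix of the active pulses has uniformly bounded absolute row sums. Thus, for every configuration,

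$$\sum_{\theta\text{ active}}\langle y,w_\theta\rangle^2\le C\|y\|_2^2,\qquad y\in\ell^2(\mathbb Z).\tag{21}$$

Let $I,J$ be finite sets at distance at least $n$. Let $F$ and $G$ be bounded, centered functions of $X|_I$ and $X|_J$. Let $j_0$ be the first level with $4n_j>n$, and let $H$ be the sum of the terms $\alpha_\theta w_\theta$ of level at least $j_0$.

The restrictions of $X-H$ to $I$ and to $J$ are independent of each other and jointly independent of $H$. So $E(FG)=E[f(H)g(H)]$, where $f(h)=EF(h+X-H)$ and $g$ is defined in the same way from $G$. The function $f$ is smooth, and Gaussian integration by parts gives $\partial_kf(H)=E(FZ_k\mid H)$. By Bessel's inequality,

$$E\|\nabla f(H)\|_2^2\le E(F^2).\tag{22}$$

For $\theta=(j,s)$ with $j\ge j_0$, put $R_\theta=[f(H)-f(H-\alpha_\theta w_\theta)]^2$. Integration by parts on each half-line gives $E[\psi(\zeta_\theta)-\psi(0)]^2\le4E\psi'(\zeta_\theta)^2$ for smooth $\psi$ with bounded derivative. Hence

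$$ER_\theta\le4\varepsilon_j^2E\big[\mathbf 1\{\theta\text{ active}\}\langle\nabla f(H),w_\theta\rangle^2\big].$$

By (21) and (22), $\sum ER_\theta\le C\varepsilon_{j_0}^2E(F^2)$.

Let a superscript $\theta$ mean that $B_\theta$ has been set to $0$. This operation removes the pulse $\theta$ if it was active. It also activates at most one pulse $\eta=(j,s')$, with $s<s'<s+2n_j$. Therefore

$$[f(H)-f(H^\theta)]^2\le2R_\theta+2B_\theta\sum_{s<s'<s+2n_j}R_{j,s'}^{\,\theta}.$$

By independence, $E(B_\theta R_\eta^\theta)\le(2/n_j)ER_\eta$. Since $H^\theta$ does not depend on $(B_\theta,\zeta_\theta)$, the Efron–Stein inequality gives

$$\operatorname{Var}f(H)\le\sum_\theta E[f(H)-f(H^\theta)]^2\le10\sum_\theta ER_\theta\le C\varepsilon_{j_0}^2E(F^2).$$

The same bound holds for $g$ and $G$. Thus $\rho^*(n)\le C\varepsilon_{j_0}^2\to0$.

Finally, let $U$ be the sum of the terms $\alpha_{j,s}w_{j,s}$ with $n_j<s\le2n_j$. Its nonzero terms have disjoint supports. The probability that one of level $j$ is active with $\zeta_\theta>\log j$ is at least $1/(Cj)$, and these events are independent. So infinitely many of them occur. When one does, the partial sum of $U$ at time $s+n_j\le3n_j$ is at least $(\log j)^{3/4}\sqrt{n_j/2}$. Hence $\Gamma(U)=\infty$, and (20) completes the proof. $\square$

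*The exponent one half.* Given $r$ and $\lambda$ as in Theorem 2(ii), choose $\gamma$ with $\lambda^2/4<\gamma<(1-r)/2$. Let $Q\ge3$ be large, and put $n_j=Q^{3j}$ and $x_j^2=2\gamma\log j$.

Indices now carry a sign. For $\theta=(j,s,\pm)$ put $h_\theta=\pm x_jw_{j,s}$. Let the $N_\theta$ be independent Poisson variables with means $\nu_\theta=j^{\gamma-1}/n_j$, and set

$$X=Z+\sum_\theta N_\theta h_\theta.$$

This has the form described above. The numbers $h_\theta(0)$ are bounded and $\sum\nu_\theta|h_\theta(0)|<\infty$, so $X_0$ has moments of all orders.

PROOF OF THEOREM 2(ii). Let $I,J,F,G$ be as before. Given $N=(N_\theta)$, the variables $F$ and $G$ are independent. Put $f=E(F\mid N)$ and $g=E(G\mid N)$, and let $\partial_\theta$ denote the change caused by adding $1$ to $N_\theta$.

Reveal the $N_\theta$ one at a time. By the Poincaré inequality for the Poisson law, the martingale increment of $f$ at $\theta$ has second moment at most $\nu_\theta E(\partial_\theta f)^2$, and likewise for $g$. Hence

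$$|E(FG)|\le\sum_\theta\nu_\theta\,[E(\partial_\theta f)^2]^{1/2}[E(\partial_\theta g)^2]^{1/2}.$$

Only pulses that meet both $I$ and $J$ contribute, and we restrict all sums to these. Their levels are at least $j_0$, the first $j$ with $(Q+1)n_j>n$.

Let $h_\theta'$ and $h_\theta''$ be the restrictions of $h_\theta$ to $I$ and $J$. Put

$$\omega_\theta'=e^{-\|h_\theta'\|_2^2/2},\qquad\omega_\theta''=e^{-\|h_\theta''\|_2^2/2},\qquad\mu_\theta=\nu_\theta e^{x_j^2/2}=j^{2\gamma-1}/n_j.$$

Since $I$ and $J$ are disjoint, $\nu_\theta\le\mu_\theta\omega_\theta'\omega_\theta''$. Therefore

$$|E(FG)|^2\le\sum_\theta\mu_\theta E(\omega_\theta'\partial_\theta f)^2\cdot\sum_\theta\mu_\theta E(\omega_\theta''\partial_\theta g)^2.\tag{23}$$

The formula for a shifted Gaussian density gives $\omega_\theta'\partial_\theta f=E(Fe_\theta\mid N)$, where

$$e_\theta=\omega_\theta'\big(\omega_\theta'e^{\langle h_\theta',Z\rangle}-1\big).$$

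Write $t=\langle h_\theta',h_\eta'\rangle$. Since $\omega_\theta'\omega_\eta'e^{|t|}\le1$,

$$E(e_\theta e_\eta)=\omega_\theta'\omega_\eta'(e^t-1)=\omega_\theta'\omega_\eta't+r_{\theta\eta},\qquad|r_{\theta\eta}|\le\langle|h_\theta|,|h_\eta|\rangle^2.$$

Restriction to $I$ does not increase norms. So for finitely supported real $(y_\theta)$,

$$E\Big(\sum y_\theta\sqrt{\mu_\theta}\,e_\theta\Big)^2\le\Big\|\sum y_\theta\omega_\theta'\sqrt{\mu_\theta}\,h_\theta\Big\|_2^2+\sum_{\theta,\eta}|y_\theta y_\eta|\sqrt{\mu_\theta\mu_\eta}\,\langle|h_\theta|,|h_\eta|\rangle^2.\tag{24}$$

Let $\delta=\sup_{j\ge j_0}j^{2\gamma-1}\log^2j$. Consider the two matrices

$$\sqrt{\mu_\theta\mu_\eta}\,\langle h_\theta,h_\eta\rangle\qquad\text{and}\qquad\sqrt{\mu_\theta\mu_\eta}\,\langle|h_\theta|,|h_\eta|\rangle^2,$$

and in each the block that joins levels $i\le j$. In the first, every row and column of the block has $O(n_i)$ nonzero entries, and by (18) they are at most $C\delta/n_j$ in absolute value. In the second there are $O(n_j)$ nonzero entries, of size at most $C\delta n_i^{1/2}n_j^{-3/2}$.

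By Schur's test, both blocks have norm at most $C\delta\sqrt{n_i/n_j}$. These bounds decrease geometrically in $j-i$, so both matrices have norm at most $C\delta$. Thus (24) is at most $C\delta\sum y_\theta^2$. By duality, applied conditionally on $N$,

$$\sum_\theta\mu_\theta\,[E(Fe_\theta\mid N)]^2\le C\delta\,E(F^2\mid N).$$

The same argument applies to $G$, and (23) gives $\rho^*(n)\le C\delta$. Since $j_0$ is of order $\log n$ and $2\gamma-1<-r$, this is $O(\log^{-r}n)$.

It remains to bound $\Gamma(X)$ from below. Let $U$ be $Z$ plus the terms $N_\theta h_\theta$ with $n_j/Q<s\le2n_j/Q$. Those of level $j$ are supported in $(n_j/Q,(Q+2)n_j]$, and these intervals are disjoint. Since each pulse sums to zero, no other level contributes to $U_1+\cdots+U_{n_j}$.

Let $E_j$ be the event that $U$ contains exactly one pulse of level $j$, that its sign is positive, and that

$$\sum_{n_j/Q<k\le n_j}Z_k\ge(1-1/Q)\,x_j\sqrt{n_j}.$$

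The $E_j$ are independent, and $P(E_j)\ge C^{-1}j^{\gamma-1}j^{-\gamma}$ for large $j$. So infinitely many occur w.p. 1.

On $E_j$, the pulse contributes at least $(1-3/Q)x_j\sqrt{n_j}$ to $U_1+\cdots+U_{n_j}$. The sum of the $Z_k$ with $k\le n_j/Q$ is controlled by the classical LIL. As $\log_2(n_j)\sim\log j$, we obtain

$$\Gamma(U)\ge(2-4/Q)\sqrt\gamma-Q^{-1/2}.$$

This exceeds $\lambda$ when $Q$ is large, and (20) completes the proof. $\square$

REMARK. Both examples satisfy (2) with $a_n=\sqrt n$, by [15], and they satisfy (3) and (4) with $c_n^2=2n\log_2(n)$. So $\varphi$ cannot be replaced by $\rho$ or $\rho^*$ in Theorem 1. We have not treated the boundary case $r=1/2$.
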